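\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\HH{\mathbb{H}}
\def\SS{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\pp{\mathfrak{p}}
\def\a{\alpha}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\title[Unitary submodules for double affine Hecke algebras]{Unitarity of the minimal polynomial submodule for double affine Hecke algebras}
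\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all positive parameters, with $q\ne1$, for which the minimal submodule in the polynomial representation of a double affine Hecke algebra is unitary. All root systems are treated, including unequal parameters and the type $(C_n^\vee,C_n)$. Unitarity turns out to be equivalent to convergence of the Heckman--Opdam integral on the minimal submodule of the trigonometric degeneration. When it holds, the submodule has an explicit basis of nonsymmetric Macdonald polynomials. The theorem of Feigin and Shramov on rational Cherednik algebras of types $B$ and $D$ follows by localization at a point of the torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a reduced irreducible root system with Weyl group $W_0$. To $R$ one attaches the double affine Hecke algebra $\cH$ (DAHA), its trigonometric degeneration $\HH$, and the rational Cherednik algebra $H_c(W_0)$ (see \cite{C1}). Each of them acts on a ring of polynomials or Laurent polynomials. For the parameters considered here this representation has a unique minimal non-zero submodule. The submodule carries an invariant Hermitian form, and is called unitary if the form is definite.

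In the rational case Cherednik observed that the minimal submodule is unitary as soon as the integral
\begin{equation}\label{gauss}
\int_{\R^n}|f(x)|^2e^{-|x|^2/2}\prod_{\a\in R_+}|\a(x)|^{-2c_\a}\,dx
\end{equation}
converges for all its elements $f$ \cite[Proposition 4.12]{ES}. He asked whether this happens when $1/c$ is a degree of $W_0$. Etingof and Stoica proved it in type $A$. Feigin and Shramov \cite[Theorem 5.17]{FS} proved convergence and unitarity in type $D_n$ for $c=1/(2r)$, $1\le r\le n-1$, and in type $B_n$ for several families of parameters $(\frac1r,\frac12-\frac sr)$. They also gave examples and counterexamples in other cases. Later Griffeth classified the unitary lowest weight modules and described the minimal submodule for the groups $G(r,1,n)$ \cite{G1,G2}, and Shelley-Abrahamson expressed the Gaussian form on any standard module through a distribution \cite{Sh}.

The same question makes sense for the algebras $\cH$ and $\HH$. Submodules spanned by Macdonald and Koornwinder polynomials were found in \cite{FJMM,K1,K2}. Cherednik generalized the construction to reduced root systems in \cite{C2}, without listing the parameters to which it applies. Unitarity of the minimal submodule was noticed in rank one \cite[Section 6]{C3}, and Dunkl found a range of parameters where the whole module of vector-valued Macdonald polynomials is unitary \cite{Du}.

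In this paper we answer the question for $\cH$ and $\HH$ in all types. Our main result is Theorem \ref{main}. It says that the minimal submodules for $\cH$ and $\HH$ are unitary simultaneously, that this is equivalent to convergence of the trigonometric analogue of \eqref{gauss}, and it lists all the parameters where this happens. For instance, let $R$ be simply laced of rank at least two, with Coxeter number $h$, and let $t=q^{-c}$. The minimal submodule is unitary if and only if $c\le 1/h$, or $c\in\frac12+\Z_{\ge0}$, or $c=1/m$ with $m$ in the following table.
\begin{equation}\label{table}
\begin{array}{c|l}
A_n& 3\le m\le n\\
D_n& m=3,\ \text{or $m$ even with } 4\le m\le 2n-4\\
E_6& 3,4,6,8,9\\
E_7& 3,4,6,8,12,14\\
E_8& 3,4,6,8,12,14,18,20,24
\end{array}
\end{equation}
These are the integers $3\le m<h$ such that every root of height $m$ covers at least two roots in the root poset. The main theorem of \cite{FS} is a consequence of the cases $B_n$ and $D_n$ (Corollary \ref{rational}). Unitarity for $\cH$ is in general strictly stronger than unitarity for $H_c(W_0)$.

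Several of our tools are known. The comparison of $\cH$ with $\HH$ adapts the reductions of Lusztig \cite{L} and Barbasch--Moy \cite{BM}. Intertwiners, and modules supported on convex sets of alcoves, are due to Cherednik \cite{C1,C2} and Ram \cite{R}. The passage to stabilizers of points of the torus follows \cite{BE,E}, and the test of integrability by multiplicities is that of \cite{FS}.

The paper is organized as follows. Section \ref{s:min} compares the two algebras and constructs the minimal submodule with its form. In Section \ref{s:int} we identify the form with an integral and reduce unitarity to local inequalities. Section \ref{s:alc} gives necessary and sufficient conditions in terms of alcoves, which are applied in Section \ref{s:cl} to the simply laced and classical systems. In Section \ref{s:main} we treat $G_2$ and $F_4$ and obtain the main theorem. The last section contains the rational corollary and some remarks.

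\section{The minimal submodule}\label{s:min}

Let $V$ be a Euclidean space of dimension $n$, with $R\subset V^*$. Denote by $\a_1,\dots,\a_n$ the simple roots, by $\theta$ the highest root, by $Q^\vee\subset V$ the coroot lattice and by $\cD$ the open dominant chamber. The affine roots are the functions $a=\a-j$ with $\a\in R$, $j\in\Z$. The simple ones are $a_0=1-\theta$ and $a_i=\a_i$. They bound the alcove $A_0$, and their reflections $s_0,\dots,s_n$ generate $W=W_0\ltimes Q^\vee$.

Fix a real $W$-invariant function $a\mapsto c_a$. Put $c_i=c_{a_i}$ and $c_\a^\pm=\frac12(c_\a\pm c_{\a-1})$. We name the \emph{parameters} as follows.
\begin{itemize}
\item In the simply laced types with $n\ge2$ there is a single value $c$.
\item In types $B_n$ ($n\ge3$), $F_4$, $G_2$ the value is $c$ on long roots and $d$ on short roots.
\item In type $C_n$ ($n\ge1$, $C_1=A_1$) the value on short roots is $c$, and $c_\a^\pm=d_\pm$ for long $\a$.
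\end{itemize}
The long roots of $C_n$ will be called \emph{even}. For all other roots $c_\a^-=0$.

The algebra $\HH$ is generated by $\C W$ and $\C[V]$ with the relations
$$s_ip-(s_ip)s_i=c_i\,\frac{p-s_ip}{a_i},\qquad p\in\C[V],\quad 0\le i\le n.$$
Define $\xi\in V$ by $\a_i(\xi)=c_i$ for $1\le i\le n$. The polynomial representation is induced from the character $W_0\to1$, $p\mapsto p(\xi)$. It is the ring $\C[\T]$ of Laurent polynomials on the compact torus $\T=\mathrm{Hom}(Q^\vee,U(1))$. Translation by $\lambda$ acts as multiplication by $X^\lambda$, and $y\in V^*$ acts as the Cherednik operator
\begin{equation}\label{cher}
\partial_y+y(\xi)-\sum_{\a>0}y(\a^\vee)\Big(\frac{c_\a^+}{1-X^{-\a^\vee}}+\frac{c_\a^-}{1+X^{-\a^\vee}}\Big)(1-s_\a),
\end{equation}
where $\partial_yX^\lambda=y(\lambda)X^\lambda$. A Hermitian form on an $\HH$-module is \emph{invariant} if $w^*=w^{-1}$ and $p^*=\bar p$. When all the parameters are negative, an invariant form on $\C[\T]$ is given by (see \cite{O})
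\begin{equation}\label{HO}
\gamma(f,g)=\int_\T f\bar g\,\delta,\qquad
\delta=\prod_{\a>0}|1-X^{\a^\vee}|^{-2c_\a^+}\,|1+X^{\a^\vee}|^{-2c_\a^-}.
\end{equation}
The intertwiners $\Phi_i=s_i-c_i/a_i$ satisfy the braid relations and
\begin{equation}\label{phi}
\Phi_ip=(s_ip)\Phi_i,\qquad \Phi_i^2=1-c_i^2/a_i^2.
\end{equation}
Once denominators are allowed, these relations are equivalent to those of $\HH$ (see \cite{L}).

We use the DAHA in its presentation by the $Y$-operators (see \cite[Chapter 4]{M}, \cite{Sa}). Let $q>0$, $q\ne1$. Put either $e_i=1$ for all $i$, or $e_i=2/|\a|^2$, where $\a$ is the linear part of $a_i$. These are the untwisted and twisted cases. Let $\mathcal Y$ be the algebra of functions on $V$ generated by the $q^{\pm e_ia_i}$. Choose $\tau_i,\sigma_i>0$ depending only on the conjugacy class of $s_i$. We require $\sigma_i=\tau_i$ except at the two end nodes of the twisted $C_n$, which is the type $(C^\vee_n,C_n)$. The algebra $\cH$ is generated by $\mathcal Y$ and $T_0,\dots,T_n$, with the braid relations, $(T_i-\tau_i)(T_i+\tau_i^{-1})=0$, and
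$$T_if-(s_if)T_i=b_i\,(f-s_if),\qquad
b_i=\frac{\tau_i-\tau_i^{-1}+(\sigma_i-\sigma_i^{-1})q^{e_ia_i}}{1-q^{2e_ia_i}}$$
for $f\in\mathcal Y$. We match the parameters of $\cH$ and $\HH$ by
\begin{equation}\label{match}
\tau_i\sigma_i=q^{-e_ic_i}.
\end{equation}
The polynomial representation of $\cH$ is induced from the character $T_i\mapsto\tau_i$ ($i\ge1$), $f\mapsto f(\xi)$. A form is invariant if $T_i^*=T_i$ and $f^*=\bar f$. This is the star operation used in \cite{Du}, and the analogue of the operation $\bullet$ of \cite{BC}.

The polynomial representation of $\HH$ has the basis $w\cdot1$, where $A=w^{-1}A_0$ runs over the alcoves in $\cD$. The algebra $\C[V]$ acts triangularly with respect to length, and the weight of $A$ is $\xi_A=w\xi$. We use this notation for non-dominant alcoves too. Two alcoves have the same weight exactly when they differ by an element of the finite stabilizer $W_\xi\subset W$. If the facet of type $i$ of $A$ lies on $a=0$, with $a>0$ on $A$, then $a_i(\xi_A)=a(\xi)$.

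\begin{lemma}\label{transfer}
There is an action of $\cH$ on $\C[\T]$ isomorphic to its polynomial representation, such that $\cH$ and $\HH$ have the same submodules and the same invariant forms on them.
\end{lemma}
\begin{proof}
Write $z=a_i$ and omit the index $i$. By \eqref{match},
$$\tau-b=\frac{(1-q^{e(z-c)})(1+\tau\sigma^{-1}q^{ez})}{\tau(1-q^{2ez})}=u(z)\Big(1-\frac cz\Big),$$
where $u$ is positive and real analytic on $\R$. Put $r(z)=\sqrt{u(z)u(-z)}$.

With denominators allowed, the relations of $\cH$ say that the elements $\Psi_i=T_i-b_i$ satisfy the braid relations, $\Psi_if=(s_if)\Psi_i$ and $\Psi_i^2=(\tau_i-b_i)(\tau_i-s_ib_i)$. The elements $r_i(a_i)\Phi_i$ satisfy the same relations. Indeed, $r_i$ is even and depends only on the class of $s_i$, so the two sides of a braid relation acquire the same factor. Hence
\begin{equation}\label{Ti}
T_i\mapsto b+r(z)\Phi_i=r(z)s_i+\tau-u(z)+c\,\frac{u(z)-r(z)}{z}
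\end{equation}
defines a homomorphism from $\cH$ to $\HH$ with coefficients extended to real analytic functions on $V$. There is no pole because $u(0)=r(0)$.

Real analytic functions act on $\C[\T]$ through their Taylor expansions, since $\C[V]$ acts locally finitely with real weights. On a finite-dimensional $\C[V]$-stable subspace they generate the same operators as $\C[V]$, and the same as $\mathcal Y$. The coefficients in \eqref{Ti} are real, and $r(z)$ is invertible and commutes with $s_i$. So the submodules and the invariant forms agree. Finally, $T_i\cdot1=\tau_i$ for $i\ge1$, and $T_w\cdot1$ is a non-zero multiple of $w\cdot1$ plus shorter terms. This identifies $\C[\T]$ with the induced $\cH$-module.
\end{proof}

From now on we work with $\HH$.

\begin{definition}
The hyperplane $a=0$ is a \emph{wall} if $a(\xi)^2=c_a^2$, is \emph{negative} if $a(\xi)^2<c_a^2$, and is \emph{null} if $a(\xi)=0$. There are finitely many walls. Let $\cC$ be the component of their complement that contains the points where all $\a_i$ are large.
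\end{definition}

The hyperplanes $\a_i=0$ are walls, so $\cC\subset\cD$. The group $W_\xi$ permutes the walls.

\begin{lemma}\label{eigen}
For an alcove $A\subset\cC$ the weight $\xi_A$ has multiplicity one in $\C[\T]$. The corresponding eigenvector $E_A$, with leading coefficient $1$, generates the unique minimal non-zero submodule $\SS$. The module $\SS$ has a non-degenerate invariant Hermitian form $\langle\cdot,\cdot\rangle$, unique up to a real factor. If $A,A'\subset\cC$ are adjacent along $a=0$ and $A'$ is the longer one, then $a(\xi)\ne0$ and
\begin{equation}\label{norm}
\langle E_{A'},E_{A'}\rangle=\Big(1-\frac{c_a^2}{a(\xi)^2}\Big)\langle E_A,E_A\rangle.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $x\in W_\xi$ and $xA\subset\cD$. The roots $x^{-1}\a_i$ are positive on $A$ and define walls, so they are positive on $\cC$. Thus $x\cC\subset\cD$. Then $x$ is a translation fixing $\xi$, so $x=1$. This proves multiplicity one. It also shows that no null hyperplane meets $\cC$, as its reflection would interchange two alcoves of $\cC$.

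If the common facet of $A,A'$ has type $i$, then $\Phi_iE_A=E_{A'}$, and $\Phi_iE_{A'}$ is a non-zero multiple of $E_A$ by \eqref{phi}. Hence a submodule contains either all the $E_A$ or none of them. In the second case its intersection with the span of the basis vectors of length at most $\ell$ has dimension $O(\ell^{n-1})$, because this bounds the number of such alcoves in $\cD\setminus\cC$. For a non-zero ideal this dimension has order $\ell^n$. So every non-zero submodule contains the $E_A$.

Fix $A\subset\cC$. For $g\in\HH$ let $\phi(g)$ be the coefficient of $E_A$ in the weight decomposition of $gE_A$. For $w\in W$ the number $\phi(w)$ is a real rational function of the parameters, regular wherever $\xi_A$ has multiplicity one. For generic negative parameters $\phi(w^{-1})=\phi(w)$ by \eqref{HO}, so this holds identically. Since $\phi(pw)=\phi(wp)=p(\xi_A)\phi(w)$, we get $\phi(g^*)=\overline{\phi(g)}$. Therefore $\langle gE_A,g'E_A\rangle=\phi(g'^*g)$ is a well-defined non-zero invariant form on the simple module $\SS$. Uniqueness follows from orthogonality of different weight spaces, and \eqref{norm} follows from \eqref{phi}.
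\end{proof}

For the action of Lemma \ref{transfer}, the $E_A$ are the nonsymmetric Macdonald--Koornwinder polynomials up to normalization.

\section{Integrability on the torus}\label{s:int}

A \emph{mirror} is a component of $\{X^{\a^\vee}=1\}\subset\T$, or of $\{X^{\a^\vee}=-1\}$ for even $\a$. Its parameter is $c_\a^+$ or $c_\a^-$ respectively. A \emph{flat} is a component of an intersection of mirrors. For a coset $L$ of a subtorus, let $\kappa(L)$ be the sum of the parameters of the mirrors containing $L$. We write $L^2$ for $L^2(\T,\delta)$. The first lemma is a version of \cite[Corollary 3.12]{FS}.

\begin{lemma}\label{mult}
A non-zero $f\in\C[\T]$ lies in $L^2$ if and only if
$$\mult_Lf+\tfrac12\codim L-\kappa(L)>0$$
for all flats $L$. In this case the inequality holds for every coset $L$ of a proper subtorus.
\end{lemma}
\begin{proof}
For necessity, integrate near a generic point of $L$ over a thin cone that avoids the mirrors and the zeros of the leading form of $f$.

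For sufficiency, note that near any point the mirrors form a Coxeter arrangement. Use the simple roots $u_1,\dots,u_r$ of a local chamber as transversal coordinates. After reordering, it is enough to consider the sector $0<u_1<\dots<u_r<1$. Put $z_j=u_j/u_{j+1}$, with $u_{r+1}=1$, and $L_j=\{u_1=\dots=u_j=0\}$. A positive root is comparable to the largest coordinate that it involves. Hence $\delta$ is comparable to $\prod z_j^{-2\kappa(L_j)}$. Also $f=O(\prod z_j^{\mult_{L_j}f})$ and $du=\prod z_j^{j-1}dz$, so the integral converges.

For the last claim, compare $L$ with the smallest flat containing it, or with $\T$ if there is none.
\end{proof}

\begin{theorem}\label{integral}
The form on $\SS$ can be normalized so that $\langle f,g\rangle=\gamma(f,g)$ for all $f,g\in\SS\cap L^2$. An element $f\in\SS$ then lies in $L^2$ if and only if $\langle pf,pf\rangle\ge0$ for all $p\in\C[\T]$. In particular, $\SS$ is unitary if and only if $\SS\subset L^2$.
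\end{theorem}
\begin{proof}
We have $\langle pf,g\rangle=\langle f,\bar pg\rangle$ for $p\in\C[\T]$, the bar being conjugation of functions on $\T$. Put $\dv_\delta Z=\delta^{-1}\dv(\delta Z)$. Let $\varphi\in\C[\T]^{W_0}$ be real, and let $y_1,\dots,y_n$ be an orthonormal basis of $V^*$. We have $[y_i,\varphi]=\partial_{y_i}\varphi$, and $\partial_{\a^\vee}\varphi$ is odd under $s_\a$. So \eqref{cher} gives
$$K:=-\tfrac12\Big[\sum y_i^2,\varphi\Big]=Z+\tfrac12\dv_\delta Z,\qquad Z=\grad\varphi .$$
Thus $K$ is a skew-adjoint element of $\HH$. The field $Z$ is tangent to all flats, and $\dv_\delta Z\in\C[\T]$.

\emph{Step 1.} Let $\Delta$ be the product of all $|1-X^{\a^\vee}|^2$ for $\a>0$, and of $|1+X^{\a^\vee}|^2$ for even $\a>0$. By \eqref{cher}, the non-zero ideal $\SS[\Delta^{-1}]$ is stable under differentiation. Hence $\Delta^N\in\SS$ for large $N$. Take $N$ so large that the weight $\delta'=\Delta^{2N}\delta$ has negative parameters.

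The functional $l(p)=\langle p\Delta^N,\Delta^N\rangle$ is $W_0$-invariant. Skew-adjointness of $K$ gives $l(\dv_{\delta'}\grad\varphi)=0$. The operator $\dv_{\delta'}\grad$ on $\C[\T]^{W_0}$ is locally finite and symmetric in $L^2(\T,\delta')$, and its kernel consists of constants. So its image has codimension one, and $l$ is a real multiple of integration against $\delta'$. The multiple is non-zero, since otherwise $\Delta^{2N}\SS$ would lie in the radical of the form. We normalize the form so that
\begin{equation}\label{far}
\langle\Delta^{2N}f,g\rangle=\gamma(\Delta^{2N}f,g),\qquad f,g\in\SS.
\end{equation}

\emph{Step 2.} Suppose that $\langle pf,pf\rangle\ge0$ for all $p$. By Bochner's theorem, $p\mapsto\langle pf,f\rangle$ is a finite positive measure on $\T$. By \eqref{far}, it equals $|f|^2\delta$ away from the mirrors. Therefore $f\in L^2$.

\emph{Step 3.} Put $M=\SS\cap L^2$. It remains to prove that $\Theta=\langle\cdot,\cdot\rangle-\gamma$ vanishes on $M$. By Lemma \ref{mult}, the ideal $M$ is stable under each $K$. Moreover, $K$ is skew with respect to $\gamma$ on $M$. To see this, integrate by parts with the cutoff $\chi(\Delta/\varepsilon)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $Z\Delta/\Delta$ is bounded, the function $Z\chi(\Delta/\varepsilon)$ is uniformly bounded. It tends to zero almost everywhere, so dominated convergence applies.

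Let $J=\{p\in\C[\T]\mid\Theta(pM,M)=0\}$. This ideal contains $\Delta^{2N}$. It is stable under all the fields $Z$, because $[K,p]=Zp$. Suppose that $J$ is proper. Let $\pp$ be a minimal prime over $J$, and let $L$ be its variety in the complexified torus. The fields $Z$ preserve $\pp$, so they are tangent to $L$. At a generic point of $L$, with stabilizer $G\subset W_0$, the gradients of invariants span the tangent space of the fixed locus of $G$. Hence $L$ is a component of this locus. So $L$ is a torsion coset of a subtorus, it is proper since $\Delta\in\pp$, and $\bar\pp=\pp$.

\emph{Step 4.} We choose $\varphi$ adapted to $L$. Let $X^{\lambda_j}=\zeta_j$ be equations of $L$. A suitable quadratic form $\varphi_0$ in the functions $\mathrm{Im}(\zeta_j^{-1}X^{\lambda_j})$ equals half the squared distance to $L$ up to third order. Take a non-negative $\psi_0\in\C[\T]\setminus\pp$ vanishing to third order on the other $W_0$-translates of $L$. Put
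$$\varphi=\sum_{w\in W_0}w(\psi_0\varphi_0),\qquad \psi=\sum_{wL=L}w\psi_0\notin\pp .$$
Then $Z$ is $\psi$ times the transversal Euler field, up to terms of second order along $L$. Consequently $K$ acts on $\pp^k/\pp^{k+1}$ as multiplication by $\eta_k\psi$, where $\eta_k=k+\frac12\codim L-\kappa(L)$.

Put $M_k=M\cap\pp^k$, and let $k_0$ be the largest index with $M_{k_0}=M$. By Lemma \ref{mult}, $\eta_k>0$ for $k\ge k_0$. We claim that for all $k,k'\ge k_0$ there is $p\notin\pp$ with $\Theta(pM_k,M_{k'})=0$. If $k$ or $k'$ is large, this follows from the Artin--Rees lemma, since $J$ localized at $\pp$ contains a power of $\pp$. Arguing by descending induction, choose $p\notin\pp$ that works for both $(k+1,k')$ and $(k,k'+1)$. For $f\in M_k$ and $g\in M_{k'}$ we have
$$K(p^2f)\in\eta_k\psi p^2f+pM_{k+1},\qquad Kg\in\eta_{k'}\psi g+M_{k'+1}.$$
Therefore
$$0=\Theta(K(p^2f),g)+\Theta(p^2f,Kg)=(\eta_k+\eta_{k'})\,\Theta(\psi p^2f,g),$$
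and $\psi p^2$ works for $(k,k')$. For $k=k'=k_0$ the claim gives an element of $J$ outside $\pp$, which is a contradiction.
\end{proof}

Let $G$ be a finite real reflection group with real parameters $c_s$. Let $\SS(G)$ be the minimal submodule in the polynomial representation of its rational Cherednik algebra, and let $\mu(G)$ be the lowest degree in $\SS(G)$. Put
$$\eta(G)=\mu(G)+\tfrac12\rk G-\sum_sc_s ,$$
the sum being over the reflections. Both $\mu$ and $\eta$ are additive on products. The reflections in the mirrors containing a flat $L$ generate a group $W_L$, which inherits parameters from the mirrors. The irreducible groups $W_L$ will be called the \emph{local groups}.

\begin{proposition}\label{local}
The least multiplicity along a flat $L$ of an element of $\SS$ equals $\mu(W_L)$. Hence $\SS$ is unitary if and only if $\eta(G)>0$ for all local groups $G$.
\end{proposition}
\begin{proof}
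Let $x\in L$ be generic, and let $\mathcal O_x$ be the ring of analytic germs at $x$. In exponential coordinates at $x$, the operator \eqref{cher} is $-\sqrt{-1}$ times the rational Dunkl operator for $W_L$, plus a combination of elements of $W_0$ with coefficients in $\mathcal O_x$.

It follows that the ideal $\SS\mathcal O_x$ is stable under $W_L$ and the rational Dunkl operators. Its initial forms span a non-zero submodule of the rational polynomial representation, and this submodule contains $\SS(W_L)$. So the least multiplicity is at most $\mu(W_L)$.

Conversely, consider all $f\in\C[\T]$ such that the germ at $x$ of every $wf$, $w\in W_0$, lies in $\SS(W_L)\mathcal O_x$. They form an $\HH$-submodule. It contains a power of $\Delta$, and hence contains $\SS$. This gives the opposite inequality. The last assertion follows from Lemma \ref{mult} and Theorem \ref{integral}.
\end{proof}

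\begin{remark}\label{ratlocal}
The proofs of Lemma \ref{mult} and of the multiplicity formula apply equally to $\SS(G)$ and the flats of $G$. In particular, \eqref{gauss} converges on $\SS(G)$ if $\eta(G')>0$ for all irreducible parabolic subgroups $G'\subset G$.
\end{remark}

Call \emph{reduced parameters} those obtained by changing the sign of each of $c,d,d_\pm$ that belongs to $\frac12+\Z_{\ge0}$.

\begin{lemma}\label{flip}
Passing to the reduced parameters does not change any $\eta(G)$. If $\SS$ is unitary, then all reduced parameters are less than $\frac12$.
\end{lemma}
\begin{proof}
Suppose that a class of $k$ reflections of $G$ has parameter $c\in\frac12+\Z_{\ge0}$. Let $\Pi$ be the product of the corresponding positive roots. It is odd under these reflections and even under the others. So multiplication by $\Pi^{2c}$ carries the Dunkl operators with parameter $-c$ on this class to those with parameter $c$. It therefore identifies the minimal submodules. Thus $\mu(G)$ and $\sum c_s$ both change by $2ck$.

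For $G=A_1$ and $c\notin\frac12+\Z_{\ge0}$ we have $\mu(G)=0$ and $\eta(G)=\frac12-c$. This gives the second claim.
\end{proof}

\section{Elementary criteria}\label{s:alc}

\begin{proposition}\label{nec}
Let $\SS$ be unitary. Then no negative hyperplane meets $\cC$, and the $E_A$, $A\subset\cC$, form an orthogonal basis of $\SS$. If the facet of type $i$ of $A$ lies on a wall $a=0$, where $a>0$ on $A$ and $c_a\ne0$, then $s_iE_A=(c_a/a(\xi))E_A$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{norm}. At a wall with $c_a\ne0$ the vector $\Phi_iE_A$ has norm zero, so it vanishes. At a wall with $c_a=0$ the vector $s_iE_A$ has weight $\xi_A$, so it is proportional to $E_A$. Thus the span of the $E_A$ is a submodule.
\end{proof}

\begin{proposition}\label{suf}
Let $n\ge2$ and $c_a\ne0$ for all $a$. Suppose that
\begin{enumerate}
\item there is no wall $\a_i=j$ with $j>0$;
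\item no negative hyperplane meets $\cC$;
\item every null hyperplane meets $\overline\cC$ in codimension at least $3$, if at all.
\end{enumerate}
Then $\SS$ is unitary.
\end{proposition}
\begin{proof}
Let $\mathbb L$ be a space with an orthonormal basis $v_A$, $A\subset\cC$. Suppose that $A'$ is adjacent to $A$ along a facet of type $i$ lying on $a=0$, with $a>0$ on $A$. Put
$$pv_A=p(\xi_A)v_A,\qquad s_iv_A=\epsilon v_A+\sqrt{1-\epsilon^2}\,v_{A'},\qquad \epsilon=c_a/a(\xi).$$
By (2) we have $|\epsilon|\le1$, and the second term vanishes exactly when $A'\not\subset\cC$. The operators $s_i$ are self-adjoint, and $\Phi_iv_A=\sqrt{1-\epsilon^2}\,v_{A'}$ satisfies \eqref{phi}.

Consider the alcoves of $\cC$ around a face of codimension two. By (3), the roots of the corresponding dihedral subgroup act invertibly on their span. Both sides of the braid relation for the $\Phi_i$ send $v_A$ to the vector of the opposite alcove, multiplied by $\prod\sqrt{1-\epsilon^2}$ over all hyperplanes through the face. Both sides are zero if one of these hyperplanes is a wall. So $\mathbb L$ is a unitary $\HH$-module. It is simple, since its weights are distinct and $\cC$ is convex. We must show that $\mathbb L\cong\SS$.

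First, let $A\subset\cC$ have a facet on $\a_i=0$, with the alcove $A'$ on the other side. We claim that the intertwiner across this facet kills $E_A$. Otherwise $\xi_{A'}$ is a weight of $\C[\T]$, so $xA'\subset\cD$ for some $x\in W_\xi$. No root $x^{-1}\a_l$ equals $-\a_i$, for this would give both $c_l=c_i$ and $c_l=-c_i$. Hence all $x^{-1}\a_l$ are positive on $A$ as well. As in Lemma \ref{eigen}, this gives $x=1$, which is impossible.

Now suppose that $\mathbb L\not\cong\SS$. For any $A\subset\cC$ the vector $v=(E_A,v_A)$ generates $\SS\oplus\mathbb L$. Let $F_\ell$ be the span of the $wv$ with $l(w)\le\ell$. Let $n_\ell$ be the number of dominant alcoves within distance $\ell$ of $A$; it is asymptotic to a constant times $\ell^n$. Some $F_{\ell_0}$ contains $(E_A,0)$ and $(0,v_A)$. Applying intertwiners inside $\cC$, we obtain
\begin{equation}\label{growth}
\dim F_\ell\ge(2-o(1))\,n_\ell .
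\end{equation}

On the other hand, the elements $w\in W$ correspond to the alcoves reached from $A$ by galleries of type $w$. Call such an alcove \emph{redundant} if some minimal gallery to it first leaves $\cC$ through a hyperplane $\a_i=0$. The product of intertwiners along this initial part kills $v$. Therefore $wv\in F_{l(w)-1}$, and $\dim F_\ell$ is at most the number of non-redundant alcoves within distance $\ell$.

By (1), the remaining facets of $\cC$ stay within a bounded distance of the codimension two faces of $\cD$. Take $A$ far along the ray where all the $\a_i$ are equal. Then the directions of rays from a point of $A$ that meet these facets form a set of arbitrarily small measure. A generic segment determines a minimal gallery. So, outside these directions, all non-dominant alcoves are redundant. For a suitable $A$ we get $\dim F_\ell\le\frac32n_\ell$ for large $\ell$, contrary to \eqref{growth}.
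\end{proof}

\section{Simply laced and classical root systems}\label{s:cl}

Throughout this section and the next one, the parameters are reduced and less than $\frac12$, until we state the main theorem.

Let $R$ be simply laced, $n\ge2$. A \emph{descent} of a positive root $\beta$ is a simple root $\a_i$ such that $\beta-\a_i$ is a root. Call $\beta$ \emph{thin} if it has exactly one descent. There are no thin roots in $A_n$. In $D_n$ they are the highest roots of the standard subsystems $D_k$, $k\ge4$. From the tables in \cite{B}, or by descending from the highest root, one finds the heights of the thin roots:
$$\begin{array}{c|l}
D_n&5,7,\dots,2n-3\\
E_6&5,7,10,11\\
E_7&5,7,9,10,11,13,15,16,17\\
E_8&\text{those of }E_7,\ \text{and }19,21,22,23,25,26,27,28,29
\end{array}$$
Thus \eqref{table} lists the integers $3\le m<h$ that are not heights of thin roots.

\begin{proposition}\label{ADE}
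The module $\SS$ is unitary if and only if $c\le1/h$, or $c=1/m$ with $m$ in \eqref{table}.
\end{proposition}
\begin{proof}
For $c\le0$ the weight $\delta$ is bounded, so let $0<c<\frac12$. For $\a>0$ the hyperplane $\a=j$ is a wall if $j=c(\hgt\a\pm1)$, and is negative if $j$ lies strictly between these two numbers. Condition (1) of Proposition \ref{suf} holds. For $c\le1/h$ there are no negative or null hyperplanes, so $\SS$ is unitary.

Suppose that $c>1/h$ and $1/c\notin\Z$. There is a chain of connected subdiagrams from $A_1$ to $R$ in which successive Coxeter numbers have ratio less than $2$. So some standard subsystem $R'$ has Coxeter number $h'$ with $1<ch'<2$. The only walls defined by roots of $R'$ are then $\a_i=0$. Hence the simple roots of $R'$ take arbitrary positive values on $\cC$. For a root $\a\in R'$ of height $\lfloor1/c\rfloor$, the negative hyperplane $\a=1$ meets $\cC$. So $\SS$ is not unitary.

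It remains to consider $c=1/m$ with $3\le m<h$. The walls are $\a=j$ with $\hgt\a=jm\pm1$. Descending in the root poset, we see that
\begin{equation}\label{level}
\a>j\ \text{ on }\cC\quad\text{whenever }\a>0,\ \hgt\a\ge jm-1 .
\end{equation}
The negative hyperplanes are the null ones, namely $\beta=j$ with $\hgt\beta=jm$. They do not meet $\cC$.

Let $\beta$ be a thin root of height $m$ with descent $\a_i$, and put $\beta'=\beta-\a_i$. Let $\rho^\vee$ be the point where all simple roots equal $1$, and put $v=(\rho^\vee-\beta^\vee)/(m-2)$. A simple root is non-negative at $v$, and only $\a_i$ vanishes there. If $\hgt\a=jm\pm1$ with $j\ge1$, then
$$\a(v)\ge\frac{jm-2}{m-2}\ge j,$$
and $\a(v)=j$ only for $\a=\beta'$. So near $v$ the region $\cC$ is $\{\a_i>0,\ \beta'>1\}$, a chamber of type $A_2$. Some alcove $A\subset\cC$ has facets on both walls, and their types $k,l$ satisfy $(s_ks_l)^3=1$. We have $\a_i(\xi)=c$ and $\beta'(\xi)-1=-c$. If $\SS$ were unitary, Proposition \ref{nec} would give $s_kE_A=E_A$ and $s_lE_A=-E_A$. This contradicts the braid relation.

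Finally, let $m$ be in \eqref{table}. We check condition (3) for $F=\overline\cC\cap\{\beta=j\}$, where $\hgt\beta=jm$. By \eqref{level}, every descent of $\beta$ vanishes on $F$. If there are two descents, they give together with $\beta=j$ three independent equations.

If $\beta$ is thin, it is enough to write $\beta=\beta_1+\beta_2$ with non-simple positive roots such that $\hgt\beta_1\equiv0,\pm1\pmod m$. Indeed, then \eqref{level} forces $\beta_1$ and $\beta_2$ to be constant on $F$. The descent is not in their span, so again there are three independent equations.

For $m=3$, take for $\beta_1$ the sum of the descent $\a_i$ of $\beta$ and a descent of $\beta-\a_i$. These two simple roots are adjacent because $\beta$ is thin. For the other $m$ in \eqref{table}, the only heights of thin roots divisible by $m$ are $16$ (for $m=4,8$) and $28$ (for $m=4,14$). There are three such roots. In the notation of \cite{B} for $E_8\supset E_7$, we use
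\begin{align*}
12343210&=01121110+11222100,\\
11233321&=10111111+01122210,\\
23465431&=12243210+11222221.
\end{align*}
The first summands have heights $7$, $7$ and $15$, as required.
\end{proof}

We turn to the types $B$ and $C$. Write $B_k(c,d)$ for the hyperoctahedral group with parameter $c$ on the mirrors $x_i=\pm x_l$ and $d$ on the mirrors $x_i=0$.

\begin{definition}\label{Un}
Let $n\ge2$, and let $c<1/n$ or $c=1/m$ with an integer $3\le m\le n$. Put
$$\nu=0\ \text{ if }c\le0,\qquad \nu=n-1\ \text{ if }0<c<\tfrac1n,\qquad \nu=m-2\ \text{ if }c=\tfrac1m .$$
The set $U_n$ consists of the pairs $(c,d)$ with such $c$ and with $d<\frac12$, for which
$$d\le\tfrac12-\nu c\qquad\text{or}\qquad d=\tfrac12-sc\ \text{ for an integer }1\le s\le\nu .$$
\end{definition}

\begin{proposition}\label{BC}
Let $n\ge2$. The groups $A_k$ $(k<n)$ with parameter $c$ and the groups $B_k(c,d)$ $(k\le n)$ all have $\eta>0$ if and only if $(c,d)\in U_n$.
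\end{proposition}
\begin{proof}
For $c\le0$ all the $\eta$ are positive, so let $c>0$. By Propositions \ref{local} and \ref{ADE}, the groups $A_k$ impose exactly the condition on $c$ in Definition \ref{Un}. We assume that it holds.

The local groups for $R=C_n$ are $A_k$ $(k<n)$ and $B_k(c,d_\pm)$ $(k\le n)$. Take $d_+=d$ and $d_-$ sufficiently negative, so that $\eta(B_k(c,d_-))>0$. We then have to decide when $\SS$ is unitary.

Use coordinates in which $\cD=\{0<x_1<\dots<x_n\}$. Then $x_i(\xi)=\frac12(d_++d_-)+(i-1)c$. For $j\ge0$, no hyperplane $x_i+x_l=j$ is a wall, negative or null, and no hyperplane $x_i=j$ is null. For $j\in\frac12\Z_{>0}$ the hyperplane $x_i=j$ is a wall if $j=j_i$ and is negative if $j<j_i$, where
$$j_i=(i-1)c\ \text{ for }j\in\Z,\qquad j_i=d+(i-1)c\ \text{ for }j\notin\Z .$$
Condition (1) of Proposition \ref{suf} holds. The hyperplanes $x_l-x_i=j$ satisfy (2) and (3) by the proof of Proposition \ref{ADE}. So $\SS$ is unitary if and only if no negative hyperplane $x_i=j$ meets $\cC$.

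Let $(c,d)\notin U_n$. Then $x_{\nu+1}=\frac12$ is negative. We have $(\nu+1)c<1$, and $d+sc\ne\frac12$ for $0\le s\le\nu$. So no wall that meets $\cD$ involves only $x_1,\dots,x_{\nu+1}$. Taking the other coordinates large and far apart, we find a point of $\cC$ with $x_{\nu+1}=\frac12$.

Let $(c,d)\in U_n$, and let $x_i=j>0$ be negative. If $j$ is an integer, then $c=1/m$ and $i>jm+1$. The wall $x_{jm+1}=j$ gives $x_i>j$ on $\cC$.

Now let $j=k+\frac12$. If $d=\frac12-sc$, then $i-1>s+k/c$, where $k=0$ unless $c=1/m$. The wall $x_{s+1+k/c}=j$ gives $x_i>j$ on $\cC$. If $d\le\frac12-\nu c$, then $(i-1-\nu)c>k$. This forces $c=1/m$ and $i\ge(k+1)m$. The wall $x_{(k+1)m}-x_1=k+1$ again gives $x_i>j$.
\end{proof}

\section{Conclusions for all root systems}\label{s:main}

Two types remain. We use the following facts on rational Cherednik algebras from \cite{DJO}. Let $c,d$ be the parameters of the two classes of reflections. For $G=G_2$, we have $\mu(G)>0$ exactly when $2c$ or $2d$ is a positive odd integer, or $3(c+d)$ is a positive integer prime to $3$. For $G=F_4$, we have $\mu(G)>0$ exactly when one of
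$$2c,\quad 2d,\quad 4c+2d,\quad 2c+4d,\quad 4(c+d),\quad 6(c+d)$$
is a positive odd integer, or $3c$ or $3d$ is a positive integer prime to $3$. Also, if $\chi$ is an irreducible character occurring in the lowest degree of $\SS(G)$, then the Euler element gives
\begin{equation}\label{euler}
\mu(G)=\sum_sc_s\big(1-\chi(s)/\chi(1)\big).
\end{equation}
In both types, the local groups correspond to the connected proper subdiagrams of the extended diagram of $R^\vee$. The long roots of $R^\vee$ carry the parameter $d$.

\begin{proposition}\label{G2}
For $R=G_2$ the module $\SS$ is unitary if and only if $d\le\frac13$, and either $c+d\le\frac13$ or $c+d=\frac23$.
\end{proposition}
\begin{proof}
Apart from groups of rank one, the local groups are $A_2$ with parameter $d$, and $G_2$. The first requires $d\le\frac13$. For the second, $\eta=\mu+1-3(c+d)$. If $\mu=0$, this is positive exactly when $c+d<\frac13$. As $c+d<1$, we have $\mu>0$ only for $c+d=\frac13$ and $c+d=\frac23$. In the first case $\mu\ge1$. In the second case $\mu\ge2$, since by \eqref{euler} $\mu=1$ requires $3(c+d)=1$. So $\eta>0$ in both cases.
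\end{proof}

\begin{proposition}\label{F4}
For $R=F_4$ the module $\SS$ is unitary if and only if $(c,d)\in U_3$, $(d,c)\in U_4$, and either $c+d\le\frac16$ or one of the following holds:
\begin{equation}\label{lines}
c+d\in\{\tfrac14,\tfrac12\},\quad 2c+d=\tfrac12,\quad c+2d=\tfrac12,\quad c=\tfrac13,\quad d=\tfrac13 .
\end{equation}
\end{proposition}
\begin{proof}
The local groups are $F_4$ and the irreducible parabolic subgroups of $B_3(c,d)$ and $B_4(d,c)$. By Proposition \ref{BC}, the latter give the first two conditions. These imply $c,d\le\frac13$ and $c+d\le\frac12$. In this range $\mu=\mu(F_4)$ is positive exactly when $c+d=\frac16$ or one of \eqref{lines} holds. Since $\eta(F_4)=\mu+2-12(c+d)$, it remains to show that $\mu>0$ implies $\mu>12(c+d)-2$.

The polynomials of degree $1$ form the reflection representation. Those of degree $2$ form the sum of the trivial representation and an irreducible one with $\chi(1)=9$, $\chi(s)=3$. By \eqref{euler}, $\mu=1$ forces $c+d=\frac16$, and $\mu=2$ forces $c+d=\frac14$. The inequality holds in these two cases. If $\mu\ge3$, it holds for $c+d<\frac5{12}$. For $c+d\ge\frac5{12}$, the conditions \eqref{lines} leave only $c=\frac13$, $d=\frac13$ and $c+d=\frac12$.

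Suppose that one parameter is $\frac13$ and $c+d<\frac12$. Choose coordinates in which the mirrors with this parameter are $x_i=\pm x_l$. Since $\mu(A_2)>0$ at $\frac13$, Remark \ref{ratlocal} shows that $\SS(F_4)$ vanishes on all the planes $x_i=\pm x_k=\pm x_l$. The ideal of these planes is generated by the permutations of $(x_1^2-x_2^2)(x_3^2-x_4^2)$ \cite[Proposition 2.4]{FS}. So $\mu\ge4$, which is enough.

Suppose that $c+d=\frac12$. Then $\mu(B_2)>0$, so $\SS(F_4)$ vanishes on the flats of type $B_2$. These include the planes $x_i=x_l=0$ and the plane $x_1=x_3$, $x_2=x_4$. If $\mu\le4$, choose a non-zero element of degree $\mu$ that is an eigenvector for the sign changes. Each of its monomials involves at least three variables. Up to a permutation and a scalar it is therefore
$$x_1x_2x_3,\qquad x_1x_2x_3x_4,\qquad\text{or}\qquad x_1x_2(\lambda x_3^2+\lambda'x_4^2).$$
None of these vanishes on the last plane. So $\mu\ge5$, as required.
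\end{proof}

We can now collect the results. The parameters are again arbitrary real numbers.

\begin{theorem}\label{main}
Let $q,\tau_i,\sigma_i>0$ with $q\ne1$, and define $c_i$ by \eqref{match}. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The minimal submodule in the polynomial representation of $\cH$ is unitary.
\item[(ii)] The minimal submodule $\SS$ in the polynomial representation of $\HH$ is unitary.
\item[(iii)] The integral \eqref{HO} converges for all $f,g\in\SS$.
\item[(iv)] The reduced parameters are less than $\frac12$ and satisfy the condition for their type:
$$\begin{array}{l|l}
A_1&\text{no further condition}\\
A_n\ (n\ge2),\ D_n,\ E_n& c\le1/h,\text{ or }c=1/m\text{ with $m$ in \eqref{table}}\\
B_n\ (n\ge3)&(c,d)\in U_n\\
C_n\ (n\ge2)&(c,d_+)\in U_n\text{ and }(c,d_-)\in U_n\\
G_2&d\le\frac13,\text{ and }c+d\le\frac13\text{ or }c+d=\frac23\\
F_4&(c,d)\in U_3,\ (d,c)\in U_4,\text{ and }c+d\le\frac16\text{ or one of \eqref{lines}}
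\end{array}$$
\end{enumerate}
When they hold, the invariant form on $\SS$ is given by \eqref{HO}. The eigenvectors $E_A$, $A\subset\cC$, form an orthogonal basis of $\SS$, and their norms satisfy \eqref{norm}.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Lemma \ref{transfer}, and (ii) and (iii) by Theorem \ref{integral}. By Proposition \ref{local} and Lemma \ref{flip}, we may assume that the parameters are reduced and less than $\frac12$. This settles $A_1$. The simply laced types, $G_2$ and $F_4$ are covered by Propositions \ref{ADE}, \ref{G2} and \ref{F4}.

For $C_n$ the local groups are $A_k$ $(k<n)$ and $B_k(c,d_\pm)$ $(k\le n)$, so Proposition \ref{BC} applies. For $B_n$ the mirrors on the double cover $U(1)^n$ of $\T$ are $X_i=X_l^{\pm1}$ and $X_i=\pm1$. The local groups are thus the same, with $d_+=d_-=d$. The final assertions follow from Theorem \ref{integral} and Proposition \ref{nec}.
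\end{proof}

\section{The rational case and some remarks}

\begin{corollary}\label{rational}
Under the conditions of Theorem \ref{main}, the Gaussian integral \eqref{gauss} converges on $\SS(G)$, and $\SS(G)$ is unitary, for every local group $G$. In particular, this holds for $G=W_0$.
\end{corollary}
\begin{proof}
Irreducible parabolic subgroups of a local group are local groups. So convergence follows from Proposition \ref{local} and Remark \ref{ratlocal}. Unitarity then follows from \cite[Proposition 4.12]{ES}.
\end{proof}

The values $c=1/(2r)$, $1\le r\le n-1$, satisfy (iv) for $D_n$. All the pairs $(\frac1r,\frac12-\frac sr)$ in \cite[Theorem 5.17]{FS} belong to $U_n$ after reduction. Thus Corollary \ref{rational} contains that theorem, as well as the type $A$ result \cite[Theorem 5.14]{ES}. Rational unitarity for the classical groups can also be decided by the results of \cite{G1,G2}.

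Unitarity of $\SS(W_0)$ alone does not imply the conditions of Theorem \ref{main}. For $G_2$ with $c=-\frac15$ and $d=\frac25$, the integral \eqref{gauss} converges on all polynomials, while the minimal submodule for $\cH$ is not unitary.

\begin{remark}
Theorem \ref{main} does not depend on our choice of lattices. Extra $Y$-operators act through real analytic functions, so they do not affect Lemma \ref{transfer}. If $Q^\vee$ is enlarged, with parameters invariant under the larger group, the algebra is extended by a finite group $\Omega$ of diagram automorphisms. A non-zero ideal in the larger ring meets $\C[\T]$ non-trivially. Hence the minimal submodule becomes $\bigoplus_{\pi\in\Omega}\pi\SS$, and it is unitary exactly when $\SS$ is.
\end{remark}

\begin{remark}
Our integral formula is written in the trigonometric realization, and applies to $\cH$ through Lemma \ref{transfer}. We do not obtain a formula in terms of the Macdonald weight in the difference realization. Formulas of that kind involve residues and are studied in \cite{CH}.
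\end{remark}

\end{document}
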